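\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Ab}{\mathbb A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Rc}{\mathcal R}
\newcommand{\rest}{\llcorner}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\Id}{Id}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
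\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Balancing first-order systems by rectifiable measures]{Balancing first-order systems by rectifiable measures:\\ sharp criteria and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A first-order operator $\Ac$ on $\R^d$ is $k$-balanceable if every $L^1$ field becomes $\Ac$-free after adding a $k$-rectifiable measure of controlled mass. De Masi and Gasparetto characterized the scalar operators with this property. We characterize all $k$-balanceable systems for $k=1$ and for $k=d-1$. When the non-zero values of the symbol have the same rank, we treat every $k$ and we find the optimal constant. For $2\le k\le d-2$ we show that no algebraic characterization exists in general: the $k$-balanceable operators do not form a semialgebraic set and, if moreover $d-k\ge10$, no algorithm recognizes them.
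\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

By a theorem of Alberti \cite[Theorem 3]{Alb}, an integrable vector field on $\R^d$ can always be made curl-free by adding a $(d-1)$-rectifiable measure of comparable mass. De Masi and Gasparetto \cite{DG} asked what happens for other operators and for measures of other dimensions. Let $\Op(d,m,n)$ be the space of operators
\[
\Ac\mu=\big(\dive(A^1\mu),\dots,\dive(A^n\mu)\big),\qquad A^1,\dots,A^n\in\R^{d\times m}.
\]

\begin{question}[{\cite[Question 1.1]{DG}}]\label{q:main}
For which $\Ac\in\Op(d,m,n)$ and $k\le d-1$ is there a constant $C$ such that every $f\in L^1(\R^d,\R^m)$ admits a $k$-rectifiable measure $\sigma$ with
\begin{equation}\label{eq:balance}
\Ac(f+\sigma)=0,\qquad |\sigma|(\R^d)\le C\|f\|_{L^1}\,?
\end{equation}
\end{question}

Such operators are called \emph{$k$-balanceable}. According to \cite[Theorem 1.2]{DG}, a non-zero scalar operator ($n=1$) is $k$-balanceable exactly when $k\ge d+1-\rank A^1$. In particular $k=0$ forces $\Ac=0$, and we assume $k\geq1$ from now on. For systems, \cite[Theorem 1.5]{DG} gives a sufficient condition in the case $k=d-1$.

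Our answer is phrased in terms of the symbol $\Ab(\xi)v:=(\xi\cdot A^1v,\dots,\xi\cdot A^nv)$ and of the sets
\[
S(v):=\spn(A^1v,\dots,A^nv)\subset\R^d,\qquad \Nc_j:=\{v\in\R^m:\dim S(v)\le j\}.
\]
Thus $\Ab(\xi)v=0$ if and only if $\xi\perp S(v)$. The cones $\Nc_j$ come from \cite{ADHR}; $\Nc_0$ is a linear space and $\Nc_{d-1}$ is the wave cone. We call $\xi\ne0$ \emph{regular} if $\rank\Ab(\xi)=\max_\eta\rank\Ab(\eta)$, and we set
\[
\Rc_k:=\big\{v\in\R^m:\ S(v)\subset\pi\text{ for some $k$-plane $\pi$ such that every }\xi\in\pi^\perp\setminus\{0\}\text{ is regular}\big\}.
\]
Our first main result gives a sufficient condition for all $k$, and settles the two extreme dimensions with no assumption on $\Ac$. In particular it answers Question \ref{q:main} completely for $d\le3$.

\begin{theorem}\label{thm:general}
Let $\Ac\in\Op(d,m,n)$ and $1\le k\le d-1$. If
\begin{equation}\label{eq:span}
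\spn\Rc_k=\R^m,
\end{equation}
then $\Ac$ is $k$-balanceable. For $k=1$ and $k=d-1$ the converse holds. More explicitly:
\begin{enumerate}[label=\alph*)]
\item $\Ac$ is $1$-balanceable if and only if $\spn\Nc_1=\R^m$ and every non-zero matrix in $\spn(A^1,\dots,A^n)$ has rank $d$;
\item $\Ac$ is $(d-1)$-balanceable if and only if the spaces $\ker\Ab(\xi)$, with $\xi$ regular, span $\R^m$. If they do not, there is $f\in L^1$ with $\Ac(f+\sigma)\ne0$ for every finite measure $\sigma\perp\Lc^d$.
\end{enumerate}
\end{theorem}

The second main result extends both parts of \cite[Theorem 1.2]{DG} to a class which contains all scalar operators and all operators of constant rank. It also gives the best constant in \eqref{eq:balance}, by means of the gauges
\[
H_j(v):=\inf\Big\{\sum_{i=1}^p|v_i|:\ p\geq1,\ v_i\in\Nc_j,\ v-\sum_{i=1}^pv_i\in\Nc_0\Big\}\in[0,+\infty].
\]

\begin{theorem}\label{thm:rank}
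Let $\Ac\ne0$ and assume that all the non-zero matrices $\Ab(\xi)$ have the same rank. Let $r$ be the dimension of the span of the ranges of $A^1,\dots,A^n$, and let
\[
k_*:=d-r+\min\{j:\spn\Nc_j=\R^m\}.
\]
\begin{enumerate}[label=\alph*)]
\item If $k_*\le k\le d-1$, then \eqref{eq:span} holds and $\Ac$ is $k$-balanceable. For every $f\in L^1$ and $\varepsilon>0$ there is a $k$-rectifiable $\sigma$ with
\[
\Ac(f+\sigma)=0,\qquad|\sigma|(\R^d)\le\int_{\R^d}H_{k-d+r}(f)\,dx+\varepsilon,
\]
and the infimum of the constants $C$ in \eqref{eq:balance} is $\max_{|v|=1}H_{k-d+r}(v)$.
\item There is $f\in L^1$ with $\Ac(f+\sigma)\ne0$ for every finite measure $\sigma\perp\Hc^{k_*}$. Hence $\Ac$ is not $k$-balanceable for $k<k_*$.
\end{enumerate}
\end{theorem}

This covers two cases left open in \cite[Conjecture 5.3 and Section 5.4]{DG}.

\begin{corollary}\label{cor:examples}
Let $1\le k\le d-1$.
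\begin{enumerate}[label=\alph*)]
\item For $1\le q\le d-1$, the exterior derivative on $(d-q)$-forms is $k$-balanceable if and only if $k\ge q$.
\item The divergence on symmetric $d\times d$ matrices is $k$-balanceable. For the Frobenius norm, the infimum of the constants in \eqref{eq:balance} is $\sqrt{d/k}$.
\end{enumerate}
\end{corollary}

One would now like to remove the rank assumption for $2\le k\le d-2$, either by proving that \eqref{eq:span} is always necessary or by finding a better algebraic condition. Our third main result shows that this is impossible.

\begin{theorem}\label{thm:wild}
Let $2\le k\le d-2$.
\begin{enumerate}[label=\alph*)]
\item There are $m,n$ and $\Ac_0,\Ac_1\in\Op(d,m,n)$ such that, for $\vartheta\in\R$,
\[
\Ac_0+\vartheta\Ac_1\text{ is $k$-balanceable}\iff\vartheta\in\Z.
\]
\item If $d-k\ge10$, there are $m,n$ such that no algorithm decides whether an operator in $\Op(d,m,n)$ with integer coefficients is $k$-balanceable.
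\end{enumerate}
\end{theorem}

\begin{remark}
By the Tarski--Seidenberg theorem, any condition built from polynomial equations and inequalities and from quantifiers over finitely many real variables defines a semialgebraic set. Condition \eqref{eq:span} is of this kind, whereas $\Z$ is not semialgebraic. Therefore \emph{the $k$-balanceable operators form a semialgebraic subset of $\Op(d,m,n)$ for all $m,n$ if and only if $k\in\{1,d-1\}$}. We do not know whether part b) of Theorem \ref{thm:wild} holds for $2\le d-k\le9$.
\end{remark}

Let us describe the closest earlier work besides \cite{DG}. Arroyo-Rabasa \cite{AR1} extended Alberti's theorem to fields in the range of an operator of order at most two, with $(d-1)$-rectifiable corrections. In the recent preprint \cite{AR2} he shows that, for operators of constant rank, the wave cone spans exactly when there are almost optimal fillings on rectifiable sets or on sets of small volume, the cost being a gauge built from the wave cone. This corresponds to $k=d-1$ and $r=d$ in Theorem \ref{thm:rank}, and we claim no novelty for that case. Alberti and Marchese \cite[Proposition 3.3]{AM} replace a flat chain by a rectifiable one with the same boundary and almost the same mass; the case $k=q$ of Corollary \ref{cor:examples} a) is essentially contained in their result. Our lower bounds rest on the dimensional estimates of \cite{ADHR}, combined with a disintegration as in \cite[Section 3.2]{DG}.

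In Section \ref{sec:notation} we reduce Question \ref{q:main} to the existence of finitely many $\Ac$-free measures. Section \ref{sec:sufficient} shows that \eqref{eq:span} is sufficient, and Section \ref{sec:necessary} completes the proofs of Theorems \ref{thm:general} and \ref{thm:rank}. Theorem \ref{thm:wild} is proved in Section \ref{sec:orbit}, and Corollary \ref{cor:examples} in Section \ref{sec:examples}.

\section{Notation and reduction of the problem}\label{sec:notation}

Vector-valued measures are always finite, and planes pass through the origin. We use the following notation.

\medskip
\noindent\begin{tabular}{@{}lp{0.82\textwidth}}
$\|\sigma\|$ & the mass $|\sigma|(\R^d)$;\\
$\M^k$ & $k$-rectifiable measures $\theta\Hc^k\rest E$, where $E$ is countably $k$-rectifiable, with approximate tangent planes $\Tan(E,x)$;\\
$\sigma\perp\Hc^s$ & $\sigma$ is concentrated on an $\Hc^s$-null Borel set;\\
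$\widehat\mu$ & $\widehat\mu(\xi)=\int e^{-ix\cdot\xi}\,d\mu(x)$, so that $\Ac\mu$ has Fourier transform $i\Ab\widehat\mu$;\\
$x\wedge y$ & the matrix $x\otimes y-y\otimes x$, where $(x\otimes y)w=(y\cdot w)x$. The divergence of a matrix is taken by rows.
\end{tabular}
\medskip

We need three facts on an $\Ac$-free measure $\mu$.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $\mu(\R^d)\in\Nc_0$. Indeed $\Ab(\xi)\widehat\mu(t\xi)=0$ for all $\xi$ and all $t>0$, and we let $t\to0$.
\item\label{F2} If $0\le j\le d-1$ and $\Hc^{j+1}(E)=0$, then $\frac{d\mu}{d|\mu|}\in\Nc_j$ at $|\mu|$-a.e.\ point of $E$. Indeed \cite[Theorem 1.3]{ADHR} states that, at $|\mu|$-a.e.\ point of $E$, the polar $v$ has the following property: every $(j+1)$-plane contains some $\xi\ne0$ with $\Ab(\xi)v=0$. This means $\dim S(v)\le j$.
\item\label{F3} If $\mu=f+\sigma$ with $f\in L^1$, $\sigma=\theta\Hc^k\rest E\in\M^k$ and $k<d$, then $S(\theta(x))\subset\Tan(E,x)$ for $|\sigma|$-a.e.\ $x$. This holds because the blow-up $\theta(x)\Hc^k\rest\Tan(E,x)$ is $\Ac$-free, see \cite[Lemma 2.3]{ADHR}.
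\end{enumerate}

Fix $k$. We call $(g,\sigma)\in L^1\times\M^k$ a \emph{balanced pair} if $\Ac(g+\sigma)=0$. Balanced pairs form a Banach space under $\|g\|_{L^1}+\|\sigma\|$, on which push-forwards by translations and dilations act preserving both terms. For $v\in\R^m$ let
\[
M_k(v):=\inf\Big\{\|\sigma\|:\ (g,\sigma)\text{ is a balanced pair and }\int g\,dx=v\Big\},\qquad W_k:=\{M_k<+\infty\}.
\]
Then $W_k$ is a linear space and $M_k$ is a seminorm on it which vanishes on $\Nc_0$. The next result is a variant of \cite[Proposition 2.2]{DG}, and its last step is Alberti's iteration. The gain is that only the mean of $g$ matters, and that no mass is lost.

\begin{proposition}\label{prop:reduction}
$\Ac$ is $k$-balanceable if and only if $W_k=\R^m$. In this case, for every $f\in L^1$ and $\varepsilon>0$ there is a balanced pair $(f,\sigma)$ with $\|\sigma\|\le\int M_k(f)\,dx+\varepsilon$, and the infimum of the constants in \eqref{eq:balance} is $C_0:=\max_{|v|=1}M_k(v)$.
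\end{proposition}

\begin{proof}
If \eqref{eq:balance} holds, the choice $f=v\mathbf 1_{[0,1]^d}$ gives $M_k(v)\le C|v|$. Conversely, assume $W_k=\R^m$.

\smallskip\noindent\textbf{Step 1.} \emph{For all $f\in L^1$ and $\delta>0$ there is a balanced pair $(g,\sigma)$ with $\|f-g\|_{L^1}\le\delta$ and $\|\sigma\|\le\int M_k(f)\,dx+\delta$.}

By density of simple functions it suffices to consider $f=v\varphi$, where $\varphi\in L^1$ is an indicator function. Take a balanced pair $(g_1,\sigma_1)$ with $\int g_1=v$ and $\|\sigma_1\|\|\varphi\|_{L^1}\le M_k(v)\|\varphi\|_{L^1}+\delta$. Let $(g_\rho,\sigma_\rho)$ be its push-forward by $x\mapsto\rho x$. Since $g_\rho*\varphi\to v\varphi$ in $L^1$ as $\rho\to0$, we can fix $\rho$ with $\|g_\rho*\varphi-f\|_{L^1}\le\delta/2$. Partition $\R^d$ into cubes $Q_i$ with diameter $\eta$ and centers $x_i$, and set $\nu:=\sum_i\big(\int_{Q_i}\varphi\big)\delta_{x_i}$. For small $\eta$,
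\[
\|g_\rho*\nu-g_\rho*\varphi\|_{L^1}\le\|\varphi\|_{L^1}\sup_{|y|\le\eta}\|g_\rho(\cdot-y)-g_\rho\|_{L^1}\le\delta/2.
\]
The pair $(g_\rho*\nu,\sigma_\rho*\nu)$ is an absolutely convergent sum of balanced pairs, and it has the required properties.

\smallskip\noindent\textbf{Step 2.} Let $f^0:=f$. Given $f^i$, let $(g^i,\sigma^i)$ be the pair produced by Step 1 for $f^i$ and $2^{-i}\delta$, and put $f^{i+1}:=f^i-g^i$. Then $\|f^{i+1}\|_{L^1}\le2^{-i}\delta$, so $\sum_ig^i=f$ and
\[
\sum_i\|\sigma^i\|\le\int M_k(f)\,dx+2(C_0+1)\delta.
\]
For small $\delta$, the measure $\sigma:=\sum_i\sigma^i$ is as claimed. In particular \eqref{eq:balance} holds for every $C>C_0$.
\end{proof}

\section{A sufficient condition for balancing}\label{sec:sufficient}

Instead of prescribing $g$ and looking for $\sigma$, we start from a flat measure $\sigma$ and look for $g$. We apply to $\sigma$ the Fourier projection onto $\ker\Ab(\xi)$, a standard tool for operators of constant rank \cite{FM}, restricted to a cone of regular frequencies. The point is that this changes $\sigma$ only by an integrable function.

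A \emph{$k$-cell} parallel to a $k$-plane $\pi$ is the uniform probability measure $\omega$ on a non-degenerate $k$-dimensional parallelepiped contained in a translate of $\pi$. For $\tau\in\pi$, the derivative $\partial_\tau\omega$ is a finite measure. In particular
\begin{equation}\label{eq:cell}
S(v)\subset\pi\quad\Longrightarrow\quad\Ac(v\omega)\text{ is a finite measure.}
\end{equation}

Let $\Sigma^s$ be the class of smooth functions $a:\R^d\to\mathbb C$ with $|\partial^\alpha a(\xi)|\le C_\alpha(1+|\xi|)^{s-|\alpha|}$ for all $\alpha$. Every $a\in\Sigma^{-1}$ is the Fourier transform of an $L^1$ function: in a smooth dyadic decomposition, the piece of $a$ at $|\xi|\sim2^j$ has, by scaling, an inverse transform of $L^1$ norm $O(2^{-j})$. Let $\Gc$ be the space of distributions whose Fourier transform is a finite sum $\sum_ia_i\widehat\nu_i$, with $a_i\in\Sigma^{-1}$ and $\nu_i$ finite measures. Then $\Gc\subset L^1$, and $\Gc$ is stable under taking real parts and under Fourier multipliers in $\Sigma^0$. These notions are extended to vectors and matrices entry by entry.

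\begin{lemma}\label{lem:cell}
Let $\omega$ be a $k$-cell parallel to $\pi$, and let $S(v)\subset\pi$. If every $\xi\in\pi^\perp\setminus\{0\}$ is regular, there is a real $g\in\Gc$ with $\Ac g=\Ac(v\omega)$ and $\int g\,dx=v$.
\end{lemma}

\begin{proof}
The regular frequencies form an open cone $U$. The rank is constant on $U$, so the Moore--Penrose inverse $\Ab(\xi)^\dagger$ is smooth and $(-1)$-homogeneous there. Let $\psi_0$ be smooth and $0$-homogeneous on $\R^d\setminus\{0\}$, supported in $U$ and equal to $1$ on a conic neighborhood of $\pi^\perp\setminus\{0\}$. Let $\chi\in C_c^\infty(\R^d)$ be equal to $1$ near $0$, and put $\psi:=(1-\chi)\psi_0\in\Sigma^0$. We define $g$ by
\begin{equation}\label{eq:g}
\widehat g:=(1-\psi)\,v\widehat\omega+\psi\Ab^\dagger\,\Ab v\widehat\omega.
\end{equation}
From $\Ab\Ab^\dagger\Ab=\Ab$ we get $\Ab\widehat g=\Ab v\widehat\omega$, and clearly $\widehat g(0)=v$.

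It remains to see that $g\in\Gc$, since we can then replace $g$ by its real part. In the second term of \eqref{eq:g}, we have $\psi\Ab^\dagger\in\Sigma^{-1}$, and $\Ab v\widehat\omega$ is the transform of a finite measure by \eqref{eq:cell}. For the first term, choose coordinates in which $\pi=\R^k\times\{0\}$, and let $\xi'=(\xi_1,\dots,\xi_k)$. On the support of $1-\psi$ we have $1+|\xi'|\ge c(1+|\xi|)$. Hence $a:=(1-\psi)/(1+|\xi'|^2)$ belongs to $\Sigma^{-2}$, and
\[
(1-\psi)\widehat\omega=a\,\widehat\omega+\sum_{i=1}^k(a\xi_i)(\xi_i\widehat\omega).
\]
Here $a,a\xi_i\in\Sigma^{-1}$, and $\xi_i\widehat\omega$ is the transform of a finite measure for $i\le k$.
\end{proof}

The pair $(g,-v\omega)$ is balanced, and therefore
\begin{equation}\label{eq:upper}
M_k(v)\le|v|\qquad\text{for all }v\in\Rc_k.
\end{equation}
By Proposition \ref{prop:reduction}, this proves that \eqref{eq:span} implies $k$-balanceability.

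\section{Necessary conditions}\label{sec:necessary}

\subsection{Slicing}
In this subsection $0\le l<d$, and $h:\R^d\to\R^l$ is a linear surjection such that
\begin{equation}\label{eq:h}
S(v)\subset\ker h\qquad\text{for all }v\in\R^m.
\end{equation}
In other words, $\Ac$ differentiates only along the fibers of $h$. The choice $l=0$ is always allowed, with $\Lc^0$ the counting measure.

\begin{lemma}\label{lem:slice}
Let $\mu$ be $\Ac$-free. Then $\mu(h^{-1}(B))\in\Nc_0$ for every Borel set $B\subset\R^l$. Moreover, let $0\le j\le d-1$ and let $E$ be a Borel set with $\Hc^{j+1}(E\cap h^{-1}(y))=0$ for $\Lc^l$-a.e.\ $y$. Then there is an $\Lc^l$-null Borel set $B_0$ such that $\frac{d\mu}{d|\mu|}\in\Nc_j$ at $|\mu|$-a.e.\ point of $E\setminus h^{-1}(B_0)$.
\end{lemma}

\begin{proof}
Disintegrate $|\mu|=\int\nu_y\,d\lambda(y)$, with $\nu_y$ a probability measure on $h^{-1}(y)$, and let $\mu_y:=\frac{d\mu}{d|\mu|}\nu_y$. Test $\Ac\mu=0$ with $\varphi\,(\psi\circ h)$, where $\varphi\in C_c^\infty(\R^d)$ and $\psi\in C_c^\infty(\R^l)$. By \eqref{eq:h} the derivatives of $\psi$ do not contribute, so $\int\psi(y)\langle\Ac\mu_y,\varphi\rangle\,d\lambda(y)=0$. Letting $\varphi$ range over a countable $C^1$-dense set, we find $\Ac\mu_y=0$ for $\lambda$-a.e.\ $y$. The two assertions follow by applying \ref{F1} and \ref{F2} to $\mu_y$ and integrating in $y$.
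\end{proof}

\begin{proposition}\label{prop:lower}
Let $l\le k\le d-1$, $f\in L^1$ and $\sigma\perp\Hc^{k+1}$. If $\Ac(f+\sigma)=0$, then $\int f\,dx\in\spn\Nc_{k-l}$ and $H_{k-l}\big(\int f\,dx\big)\le\|\sigma\|$.
\end{proposition}

\begin{proof}
Let $j:=k-l$ and let $\sigma$ be concentrated on $E$, with $\Hc^{k+1}(E)=0$; in particular $\Lc^d(E)=0$. By the coarea inequality \cite[2.10.25]{Fed}, almost every slice of $E$ is $\Hc^{j+1}$-null. Apply Lemma \ref{lem:slice} to $f+\sigma$ and set $F:=\R^d\setminus h^{-1}(B_0)$. This set has full Lebesgue measure, so $\int f\,dx+\sigma(F)\in\Nc_0$. The polar of $\sigma\rest F$ lies in $\Nc_j$, hence $\sigma(F)\in\spn\Nc_j$. On this space $H_j$ is a seminorm which vanishes on $\Nc_0$, and $H_j\le|\cdot|$ on $\Nc_j$. Jensen's inequality gives $H_j(\int f\,dx)=H_j(\sigma(F))\le|\sigma|(F)$.
\end{proof}

The following consequence of Lemma \ref{lem:slice} will be used in Section \ref{sec:orbit}.

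\begin{proposition}\label{prop:critical}
Let $l<k<d$, $f\in L^1$ and $\sigma=\theta\Hc^k\rest E\in\M^k$, with $\Ac(f+\sigma)=0$. Let $K:=\{x\in E:h(\Tan(E,x))\ne\R^l\}$. Then $\sigma(K)\in\spn\Nc_{k-l-1}$.
\end{proposition}

\begin{proof}
If $l=0$, then $K$ is empty. Otherwise $K$ is the zero set of the tangential Jacobian of $h$. By the coarea formula \cite[3.2.22]{Fed}, almost every slice of $K$ is $\Hc^{k-l}$-null. Lemma \ref{lem:slice} then gives a null set $B_0$ with $\sigma(K\setminus h^{-1}(B_0))\in\spn\Nc_{k-l-1}$. The coarea formula also yields $\Hc^k((E\setminus K)\cap h^{-1}(B_0))=0$. Therefore
\[
\sigma\big(K\cap h^{-1}(B_0)\big)=(f+\sigma)\big(h^{-1}(B_0)\big)\in\Nc_0.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{thm:rank} and \ref{thm:general}}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Let $Z:=\{\xi:\Ab(\xi)=0\}$. Then $Z^\perp$ is the span of all the spaces $S(v)$, so it has dimension $r$, and the orthogonal projection onto $Z$ satisfies \eqref{eq:h} with $l=d-r$. Since $\Nc_0\ne\R^m=\Nc_r$, we have $l+1\le k_*\le d$. By assumption, every $\xi\notin Z$ is regular.

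Let $l\le k\le d-1$ and $v\in\Nc_{k-l}$. Choose a $(k-l)$-plane $\pi'$ with $S(v)\subset\pi'\subset Z^\perp$ and put $\pi:=\pi'\oplus Z$. Then $\pi^\perp\cap Z=\{0\}$, so $v\in\Rc_k$. Now \eqref{eq:upper} gives $M_k\le H_{k-l}$, and Proposition \ref{prop:lower} gives the opposite inequality. Hence $M_k=H_{k-l}$, and part a) follows from Proposition \ref{prop:reduction}. For part b), choose $f$ with $\int f\,dx\notin\spn\Nc_{k_*-1-l}$ and apply Proposition \ref{prop:lower} with $k=k_*-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The sufficiency of \eqref{eq:span} was proved in Section \ref{sec:sufficient}.

a) Let $\Ac$ be $1$-balanceable. Proposition \ref{prop:lower} with $l=0$ gives $\spn\Nc_1=\R^m$. If $B=\sum_i\lambda_iA^i\ne0$, the scalar operator $\dive(B\,\cdot)$ is $1$-balanceable too. Theorem \ref{thm:rank} applies to it with $k_*=d-\rank B+1$, so $\rank B=d$.

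Conversely, assume these two conditions and let $\xi\neq0$. A vector $\lambda\in\R^n$ is orthogonal to the range of $\Ab(\xi)$ if and only if $\xi^T\sum_i\lambda_iA^i=0$, that is, if and only if $\sum_i\lambda_iA^i=0$. Thus the range does not depend on $\xi$, and every $\xi\ne0$ is regular. So $\Rc_1=\Nc_1$ and \eqref{eq:span} holds.

b) The set $\Rc_{d-1}$ is the union of the spaces $\ker\Ab(\xi)$ with $\xi$ regular. Suppose that some $w\ne0$ is orthogonal to it, and let $\mu$ be $\Ac$-free. Then $w\cdot\widehat\mu$ vanishes at the regular frequencies. These are dense, because they include the set where a suitable minor of $\Ab$ is non-zero (for $\Ac=0$ there is nothing to prove). Hence $w\cdot\mu=0$. If $\mu=f+\sigma$ with $\sigma\perp\Lc^d$, this forces $w\cdot f=0$ a.e., which fails for $f=w\mathbf 1_{[0,1]^d}$.
\end{proof}

\section{Operators which encode an orbit problem}\label{sec:orbit}

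Let $N\ge2$, let $e_1,\dots,e_N$ be the standard basis of $\R^N$, and put
\[
e:=e_N,\qquad\Pi:=\{a\in\R^N:a\cdot e_1=1\}.
\]
Let $\gamma_0=\Id,\gamma_1,\dots,\gamma_s\in GL_N(\R)$ satisfy $\gamma_je=e$ and $\gamma_j\Pi=\Pi$, and let $\Gamma$ be the group they generate. We deduce Theorem \ref{thm:wild} from the following statement.

\begin{proposition}\label{prop:orbit}
Let $k\ge2$, $d-k\ge2N-2$ and $a^*,b^*\in\Pi$. The operator $\Ac$ defined by \eqref{eq:hard} and \eqref{eq:soft} below is $k$-balanceable if and only if $b^*\in\Gamma a^*$.
\end{proposition}

The idea, for $k=2$, is to view a piece of surface tangent to $\R a\times\R b\subset\R^N\times\R^N$ as an edge joining the vertices $a$ and $b$ of a bipartite graph. Equations \eqref{eq:soft} select the edges $(a,\gamma_ja)$ and one special edge $(a^*,b^*)$. Equations \eqref{eq:hard} impose a conservation law at each vertex. One component of the field can be balanced only by means of the special edge, and this is possible only if that edge lies on a cycle.

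\subsection{The operator}
Let $d':=d-k+2\ge2N$ and write
\[
\R^d=\R^{d'}\times\R^{k-2},\qquad\R^{d'}=\R^N\times\R^N\times\R^{d'-2N}.
\]
The operator differentiates only along $\R^{d'}$, whose standard basis we denote by $(\mathbf e_\alpha)$. Let $\iota_1,\iota_2:\R^N\to\R^{d'}$ be the inclusions of the first two factors, and let $p_i:=\iota_i^T$ be the corresponding projections. The main unknown is
\[
z=(t,c_0,\dots,c_s,T_1,T_2),\qquad t\in\R,\quad c_j\in\R^N,\quad T_i\in\R^{d'\times d'}_{\rm skew}.
\]
We consider the following linear functions of $z$:
\begin{gather*}
\kappa:=t+\sum_{j=0}^sc_j\cdot e_1,\qquad X_1:=p_1T_1\iota_2e_1,\qquad X_2:=p_2T_2\iota_1e_1,\\
R_j:=\iota_1c_j\wedge\iota_2e-\iota_1e\wedge\iota_2\gamma_jc_j\qquad(j=0,\dots,s),
\end{gather*}
together with the four vectors
\begin{equation}\label{eq:four}
t\,\iota_1a^*,\qquad t\,\iota_2b^*,\qquad\iota_1(X_1-\kappa e),\qquad\iota_2(X_2-\kappa e).
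\end{equation}
Let $\Fc$ be the list formed by $R_0,\dots,R_s$ and by the $4d'$ functions $\mathbf e_\alpha\wedge y$, with $y$ in \eqref{eq:four}. For each $R\in\Fc$ we add an unknown $u_R\in\R^{d'\times d'}_{\rm sym}$. The space $\R^m$ consists of the vectors $v=(z,u)$, where $u=(u_R)_{R\in\Fc}$, and $\Ac v=0$ is the system
\begin{align}
\dive(p_1T_1)=0,\qquad\dive(p_2T_2)&=0,\label{eq:hard}\\
\dive\big(u_R+R(z)\big)&=0\qquad\text{for all }R\in\Fc.\label{eq:soft}
\end{align}
We regard $t,\kappa,X_i,T_i,\dots$ as linear maps on $\R^m$, and apply them to measures as well.

Given a subspace $\pi\subset\R^{d'}$ and a matrix $R$, we write $R\equiv0\bmod\pi$ if $\xi\cdot R\eta=0$ for all $\xi,\eta\in\pi^\perp$. Note that $y\wedge w\equiv0\bmod\pi$ whenever $y\in\pi$. We say that $(z,\pi)$ is \emph{admissible} if
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} the rows of $p_1T_1$ and of $p_2T_2$ belong to $\pi$;
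\item\label{C2} $R_j\equiv0\bmod\pi$ for $j=0,\dots,s$;
\item\label{C3} the four vectors \eqref{eq:four} belong to $\pi$.
\end{enumerate}

\begin{lemma}\label{lem:admissible}
Let $\dim\pi\le2$. Then $(z,\pi)$ is admissible if and only if $S(z,u)\subset\pi$ for some $u$. In particular $t=0$ on $\Nc_1$.
\end{lemma}

\begin{proof}
The inclusion $S(z,u)\subset\pi$ means that \ref{C1} holds and that $u_R+R$ vanishes on $\pi^\perp$ for every $R\in\Fc$. The latter property gives $u_R+R\equiv0\bmod\pi$, and taking the skew part we get $R\equiv0\bmod\pi$. Conversely, let $R\equiv0\bmod\pi$ and let $P$ be the orthogonal projection onto $\pi^\perp$. Then $u_R:=PR-RP$ is symmetric, and $(u_R+R)P=PRP=0$.

Next, $\mathbf e_\alpha\wedge y\equiv0\bmod\pi$ for all $\alpha$ if and only if $(\eta\cdot y)\xi=(\xi\cdot y)\eta$ for all $\xi,\eta\in\pi^\perp$. As $\dim\pi^\perp\ge2$, this is equivalent to $y\in\pi$. This proves the first assertion. If $t\ne0$, then \ref{C3} forces $\dim\pi\ge2$, which proves the second.
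\end{proof}

\subsection{The case $b^*\notin\Gamma a^*$}
Let $O:=\Gamma a^*$, a countable subset of $\Pi$. For a $2$-plane $\pi\subset\R^{d'}$, set $I_i(\pi):=1$ if $p_i\pi=\R a$ for some $a\in O$, and $I_i(\pi):=0$ otherwise. We shall use repeatedly that $e\notin\R a$ for $a\in\Pi$, so that the vectors $\xi\perp a$ with $\xi\cdot e=1$ span $a^\perp$.

\begin{lemma}\label{lem:identity}
Assume $b^*\notin O$. If $(z,\pi)$ is admissible and $\dim\pi=2$, then
\begin{equation}\label{eq:identity}
t=\kappa\,\big(I_1(\pi)-I_2(\pi)\big).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{If $p_1\pi=\R a$ and $p_2\pi=\R b$ with $a,b\in\Pi$, and if $c_j\cdot e_1\ne0$, then $b=\gamma_ja$.}

Testing \ref{C2} with $\iota_1\xi$ and $\iota_2\eta$ we obtain
\begin{equation}\label{eq:C2}
(\xi\cdot c_j)(\eta\cdot e)=(\xi\cdot e)(\eta\cdot\gamma_jc_j)\qquad\text{for all }\xi\perp a,\ \eta\perp b.
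\end{equation}
Fixing $\eta$ with $\eta\cdot e=1$, we see that $c_j=\lambda e+\beta a$ for some $\lambda,\beta\in\R$, and $\beta=c_j\cdot e_1\ne0$. Since $\gamma_je=e$, \eqref{eq:C2} becomes $\beta(\xi\cdot e)(\eta\cdot\gamma_ja)=0$. Hence $\gamma_ja\in\R b$, and both vectors lie in $\Pi$.

\smallskip\noindent\textbf{Step 2.} \emph{If $\kappa\ne0$ and $p_1\pi=\R a$ with $a\in\Pi$, then $p_2\pi=\R b$ for some $b\in\Pi$. The same holds with $p_1$ and $p_2$ exchanged.}

By \ref{C1}, the rows of the skew matrix $p_1T_1\iota_1$ lie in $\R a$. A skew matrix of rank at most one is zero, so $p_1T_1\iota_1=0$. By \ref{C3}, $X_1-\kappa e\in\R a$. Choose $\xi\perp a$ with $\xi\cdot e=1$ and let $y:=\kappa^{-1}T_1^T\iota_1\xi$. Then $y\in\pi$ by \ref{C1}, $p_1y=0$, and $b:=p_2y$ satisfies $b\cdot e_1=\kappa^{-1}\xi\cdot X_1=1$. In particular $\pi\cap\ker p_1=\R y$, so \ref{C3} gives $X_2-\kappa e\in\R b$.

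Now take any $\eta\perp b$ with $\eta\cdot e=1$, and let $y':=\kappa^{-1}T_2^T\iota_2\eta\in\pi$. We have $p_1y'\cdot e_1=\kappa^{-1}\eta\cdot X_2=1$, so $y$ and $y'$ span $\pi$. Both are orthogonal to $\iota_2\eta$, the second because $T_2$ is skew. Thus $p_2\pi\perp\eta$ for all such $\eta$, and $p_2\pi=\R b$. The conditions we used are symmetric in the indices $1$ and $2$.

\smallskip\noindent\textbf{Step 3.} Let $t\ne0$. By \ref{C3}, $\pi=\spn(\iota_1a^*,\iota_2b^*)$, so $I_1(\pi)=1$ and $I_2(\pi)=0$. Step 1 gives $c_j\cdot e_1=0$ for all $j$. Hence $\kappa=t$ and \eqref{eq:identity} holds.

Let $t=0$. We may assume that $\kappa\ne0$ and that one of $I_1(\pi),I_2(\pi)$ equals $1$. By Step 2, $p_1\pi=\R a$ and $p_2\pi=\R b$ with $a,b\in\Pi$. Some $c_j\cdot e_1$ is non-zero, so $b=\gamma_ja$ by Step 1. Therefore $I_1(\pi)=I_2(\pi)$.
\end{proof}

\begin{proof}[Proof of the ``only if'' part of Proposition \ref{prop:orbit}]
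Assume $b^*\notin O$, and let $(f,\sigma)$ be a balanced pair, with $\sigma=\theta\Hc^k\rest E$. We show that $\int t(f)\,dx=0$, so that $W_k\ne\R^m$. By \ref{F1} and Lemma \ref{lem:admissible}, it suffices to prove $t(\sigma(E))=0$.

Let $\pi(x):=\Tan(E,x)\cap\R^{d'}$, which has dimension at least $2$. By \ref{F3}, after discarding a null set, $S(\theta(x))\subset\pi(x)$ for all $x\in E$. The set $E_0:=\{x\in E:\dim\pi(x)\ge3\}$ consists of the points where $\Tan(E,x)$ does not project onto $\R^{k-2}$. Proposition \ref{prop:critical} with $l=k-2$ gives $\sigma(E_0)\in\spn\Nc_1$, whence
\begin{equation}\label{eq:E0}
t(\sigma(E_0))=0.
\end{equation}
On $E\setminus E_0$ the pair $(z(\theta(x)),\pi(x))$ is admissible. For $a\in\Pi$ let $E_i^a:=\{x\in E\setminus E_0:p_i\pi(x)=\R a\}$. We claim the conservation law
\begin{equation}\label{eq:conservation}
\kappa(\sigma(E_i^a))=0\qquad\text{for all }a\in\Pi,\ i=1,2.
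\end{equation}

We give the proof for $i=1$, the other case being identical. For $\xi\in\R^N\setminus\{0\}$, consider the scalar operator $\Bc_\xi v:=\dive(T_1^T\iota_1\xi)$, which annihilates $f+\sigma$ by \eqref{eq:hard}. Since $T_1$ is skew, $\Bc_\xi$ satisfies \eqref{eq:h} for the map
\[
h:\R^{d'}\times\R^{k-2}\to\R^{k-1},\qquad h(x',x''):=(\xi\cdot p_1x',x'').
\]
The kernel of $h$ on $\Tan(E,x)$ is $\pi(x)\cap(\iota_1\xi)^\perp$. So $h$ fails to be onto exactly when this space has dimension at least $2$, that is, on the set
\[
K_\xi:=E_0\cup\{x\in E\setminus E_0:p_1\pi(x)\perp\xi\}.
\]
Proposition \ref{prop:critical}, applied to $\Bc_\xi$ with $l=k-1$, gives $T_1(\sigma(K_\xi))^T\iota_1\xi=0$. In particular
\begin{equation}\label{eq:Kxi}
\xi\cdot X_1(\sigma(K_\xi))=0\qquad\text{for all }\xi\ne0.
\end{equation}
Let $E':=E_0\cup\{x\in E:p_1\pi(x)=\{0\}\}$, a subset of every $K_\xi$. If $x\in E\setminus E'$, the vectors $\xi$ with $x\in K_\xi$ lie in a proper subspace of $\R^N$. By Fubini's theorem, $|\sigma|(K_\xi\setminus E')=0$ for a.e.\ $\xi\in\R^N$, and \eqref{eq:Kxi} yields $X_1(\sigma(E'))=0$. Similarly, if $x\in E\setminus(E'\cup E_1^a)$, the vectors $\xi\in a^\perp$ with $x\in K_\xi$ lie in a proper subspace of $a^\perp$. So, for a.e.\ $\xi\in a^\perp$, the set $K_\xi$ coincides with the disjoint union $E'\cup E_1^a$ up to a $|\sigma|$-null set. Now \eqref{eq:Kxi} yields $X_1(\sigma(E_1^a))\in\R a$. On the other hand, integrating \ref{C3} over $E_1^a$ gives
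\[
X_1(\sigma(E_1^a))-\kappa(\sigma(E_1^a))\,e\in\R a.
\]
Since $e\notin\R a$, \eqref{eq:conservation} follows.

Finally we integrate \eqref{eq:identity} over $E\setminus E_0$. For fixed $i$ the sets $E_i^a$ are disjoint, so
\[
t(\sigma(E\setminus E_0))=\sum_{a\in O}\kappa(\sigma(E_1^a))-\sum_{a\in O}\kappa(\sigma(E_2^a))=0.
\]
Together with \eqref{eq:E0}, this concludes the proof.
\end{proof}

\subsection{The case $b^*\in\Gamma a^*$}
The product of a balanced pair in $L^1(\R^{d'})\times\M^2$ with $\Lc^{k-2}\rest[0,1]^{k-2}$ is a balanced pair in $L^1(\R^d)\times\M^k$. By Proposition \ref{prop:reduction} we may therefore assume $k=2$ and $d=d'$, and we have to show that $W_2=\R^m$. The next lemma says that \eqref{eq:soft} creates no obstruction beyond admissibility.

\begin{lemma}\label{lem:glue}
Let $\sigma=\sum_\ell v_\ell\omega_\ell$ be a finite sum, where $\omega_\ell$ is a $2$-cell parallel to a plane containing $S(v_\ell)$. Assume that there are $G_1,G_2\in\Gc$, with values in the skew matrices, such that
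\begin{equation}\label{eq:Gi}
\dive\big(p_iT_i(\sigma)\big)=\dive(p_iG_i),\qquad i=1,2.
\end{equation}
Then $\sum_\ell v_\ell\in W_2$.
\end{lemma}

\begin{proof}
For $\xi\ne0$ and a vector $w$, the symmetric matrix
\begin{equation}\label{eq:Q}
Q(\xi)w:=|\xi|^{-2}(w\otimes\xi+\xi\otimes w)-|\xi|^{-4}(w\cdot\xi)\,\xi\otimes\xi
\end{equation}
maps $\xi$ to $w$. Let $\chi\in C^\infty_c(\R^d)$ be equal to $1$ near $0$, so that $(1-\chi)Q\in\Sigma^{-1}$. Let $G:=(0,\dots,0,G_1,G_2)$, a field with values in the $z$-space, and define $\mu$ by
\begin{gather*}
z(\widehat\mu):=(1-\chi)\big(z(\widehat\sigma)-\widehat G\big),\qquad u_R(\widehat\mu):=(1-\chi)\big(u_R(\widehat\sigma)-Qw_R\big),\\
\text{where}\quad w_R(\xi):=\big[u_R(\widehat\sigma)+R(z(\widehat\sigma))\big]\xi-R(\widehat G)\xi.
\end{gather*}
Then $\mu$ solves \eqref{eq:hard} by \eqref{eq:Gi}, and it solves \eqref{eq:soft} by construction. The first term of $w_R$ is the transform of a finite measure, by \eqref{eq:cell}. The second term, once multiplied by $(1-\chi)Q$, is a symbol in $\Sigma^0$ applied to $\widehat G$. It follows that $\sigma-\mu\in\Gc$. Its real part $g$ satisfies $\Ac(g-\sigma)=0$ and, as $\widehat\mu(0)=0$, also $\int g\,dx=\sum_\ell v_\ell$.
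\end{proof}

\begin{proof}[Proof of the ``if'' part of Proposition \ref{prop:orbit}]
\textbf{Step 1.} \emph{$W_2$ contains $\{t=0\}$.}

Let $\pi=\spn(y,y')$ be a $2$-plane, and suppose that $S(v)\subset\pi$ and that $T_1(v),T_2(v)$ are multiples of $y\wedge y'$. Then $v\in W_2$. Indeed the divergence on skew matrices has constant rank, its symbol having range $\xi^\perp$. So, for a cell $\omega$ parallel to $\pi$, Lemma \ref{lem:cell} gives skew fields $G_i\in\Gc$ with $\dive(T_i(v)\omega)=\dive G_i$, and Lemma \ref{lem:glue} applies to $v\omega$.

We use this in three cases. Components of $z$ which are not mentioned are zero, and in the last two cases $u$ is provided by Lemma \ref{lem:admissible}.
\begin{itemize}
\item Take $z=0$, one component $u_R=y\otimes y$ and the others zero, and any $\pi\ni y$.
\item Take $T_i=\mathbf e_\alpha\wedge\mathbf e_\beta$ for one index $i$, and $\pi=\spn(\mathbf e_\alpha,\mathbf e_\beta)$. This is admissible, because $\kappa=0$, the range of $T_i$ is $\pi$, and the coordinate projection $\iota_ip_i$ maps $\pi$ into itself.
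\item For one index $j$ and any $c\in\Pi$, take
\[
c_j=c,\qquad y=\iota_1e-\iota_2e,\qquad y'=\iota_1c+\iota_2\gamma_jc,\qquad T_1=-T_2=y\wedge y'.
\]
Then $\kappa=1$, $X_1=X_2=e$ and $R_j=y'\wedge\iota_2e-y\wedge\iota_2\gamma_jc$. Hence $(z,\spn(y,y'))$ is admissible.
\end{itemize}
Since $\Pi$ spans $\R^N$, the vectors $v$ obtained in this way span $\{t=0\}$.

\smallskip\noindent\textbf{Step 2.} \emph{$W_2$ contains a vector with $t=1$.}

Consider the bipartite graph on two copies of $\Pi$ whose edges are the pairs $(a,\gamma_ja)$. Since $\gamma_0=\Id$ and $b^*\in\Gamma a^*$, there is a walk from $a^*$ in the first copy to $b^*$ in the second. Let $(a_\ell,b_\ell)=(a_\ell,\gamma_{j_\ell}a_\ell)$, $\ell=1,\dots,L$, be its consecutive edges; $L$ is odd. Closing the walk with $(a_0,b_0):=(a^*,b^*)$, we have
\begin{equation}\label{eq:cycle}
\sum_{\ell=0}^L(-1)^\ell\delta_{a_\ell}=0,\qquad\sum_{\ell=0}^L(-1)^\ell\delta_{b_\ell}=0.
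\end{equation}
Let $[x,y]$ denote the uniform probability measure on a segment in $\R^N$, so that $\partial_{y-x}[x,y]=\delta_x-\delta_y$. We identify measures on $\R^N\times\R^N$ with their images in $\R^{d'}$. To each $\ell$ we associate three cells and three values of $z$:
\begin{align*}
\omega_\ell^0&:=[0,a_\ell]\times[0,b_\ell],& z_\ell^0&:\ T_1=\iota_1e\wedge\iota_2b_\ell,\quad T_2=\iota_2e\wedge\iota_1a_\ell,\\
\omega_\ell^1&:=[0,a_\ell]\times[e_1,b_\ell],& z_\ell^1&:\ T_1=-\iota_1e\wedge\iota_2(b_\ell-e_1),\\
\omega_\ell^2&:=[e_1,a_\ell]\times[0,b_\ell],& z_\ell^2&:\ T_2=-\iota_2e\wedge\iota_1(a_\ell-e_1).
\end{align*}
In addition $z_0^0$ has $t=1$, and $z_\ell^0$ has $c_{j_\ell}=a_\ell$ for $\ell\ge1$. All other components are zero. If a cell degenerates, the corresponding $z$ vanishes and we omit it.

Each $z_\ell^i$ is admissible for the plane of $\omega_\ell^i$. Indeed \ref{C1} follows from $p_1(\iota_1e\wedge\iota_2b)=e\otimes\iota_2b$ and the analogous formula for $p_2$. For $z_\ell^0$ we have $\kappa=1$ and $X_1=X_2=e$, and for $\ell\ge1$ the only $R_j$ which can be non-zero is $\iota_1a_\ell\wedge\iota_2e-\iota_1e\wedge\iota_2b_\ell$. For $z_\ell^1$ and $z_\ell^2$, the quantities $t,\kappa,X_1,X_2,R_j$ all vanish.

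Complete $z_\ell^i$ to $v_\ell^i$ by Lemma \ref{lem:admissible}, and let $\sigma:=\sum_{\ell,i}(-1)^\ell v_\ell^i\omega_\ell^i$. Then
\begin{align*}
\dive\big(p_1T_1(\sigma)\big)&=e\sum_\ell(-1)^\ell\,[0,a_\ell]\times\big((\delta_0-\delta_{b_\ell})-(\delta_{e_1}-\delta_{b_\ell})\big)\\
&=e\Big(\sum_\ell(-1)^\ell[0,a_\ell]\Big)\times(\delta_0-\delta_{e_1})=0
\end{align*}
by \eqref{eq:cycle}. In the same way $\dive(p_2T_2(\sigma))=0$. Lemma \ref{lem:glue} with $G_1=G_2=0$ shows that $\sigma(\R^d)\in W_2$, and this vector has $t=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:wild}}

\begin{proof}[Proof of part a)]
Apply Proposition \ref{prop:orbit} with $N=2$, $s=1$, $\gamma_1(x_1,x_2)=(x_1,x_1+x_2)$, $a^*=(1,0)$ and $b^*=(1,\vartheta)$. The coefficients of $\Ac$ are affine in $\vartheta$, and $\Gamma a^*=\{1\}\times\Z$.
\end{proof}

\begin{proof}[Proof of part b)]
We use a known undecidable orbit problem in $\Z^4$, which derives from Mihailova's construction \cite{Mih}; see also \cite{BMV}. By the Novikov--Boone theorem \cite[Chapter 12]{Rot}, there are a free group $F$ with finitely many generators $x_i$, and finitely many words $w_j\in F$, such that membership in the normal closure $F_0$ of the $w_j$ is undecidable. We realize $F$ as a subgroup of $SL_2(\Z)$, which contains free groups of every finite rank. Consider the maps
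\[
M\mapsto x_iMx_i^{-1},\qquad M\mapsto w_jM
\]
on $\R^{2\times2}\cong\R^4$. The group they generate preserves $F_0$, and it contains the left multiplication by every conjugate of every $w_j$. Hence the orbit of the identity matrix is $F_0$.

Take $N=6$, and let $\gamma_1,\dots,\gamma_s$ act on $\R\times\R^4\times\R$ by these maps on the middle factor and trivially on the other two. Given $w\in F$, let $a^*=(1,\Id,0)$ and $b^*=(1,w,0)$. With matrix entries as coordinates, the resulting operator has integer coefficients, computable from $w$, and $m,n$ do not depend on $w$. By Proposition \ref{prop:orbit}, it is $k$-balanceable if and only if $w\in F_0$.
\end{proof}

\section{Examples and further observations}\label{sec:examples}

\subsection{Scalar operators}
If $n=1$ and $A^1\neq0$, the non-zero values of the symbol have rank one, $r=\rank A^1$ and $\Nc_1=\R^m$. Theorem \ref{thm:rank} gives $k_*=d+1-\rank A^1$, as in \cite[Theorem 1.2]{DG}. For $j\ge1$, $H_j$ is the distance from $\ker A^1$, so the infimum of the constants in \eqref{eq:balance} is $1$.

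\subsection{Exterior derivatives and symmetric matrices}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
a) The symbol $v\mapsto\xi\wedge v$ on $(d-q)$-covectors has the same non-zero rank for all $\xi\ne0$, so $r=d$. For $v\ne0$, the space $S(v)^\perp=\{\xi:\xi\wedge v=0\}$ has dimension at most $d-q$, with equality if $v$ is simple. Thus $\Nc_{q-1}=\{0\}$, while $\Nc_q$ spans. Hence $k_*=q$.

b) The symbol $v\mapsto v\xi$ is onto for all $\xi\ne0$, by \eqref{eq:Q}, and $\Nc_j$ consists of the symmetric matrices of rank at most $j$. Hence $r=d$ and $k_*=1$. Every $w\in\Nc_k$ satisfies $|\operatorname{tr}w|\le\sqrt k\,|w|$, so $H_k(\Id)\ge d/\sqrt k=\sqrt{d/k}\,|\Id|$. Conversely, write a symmetric matrix $v$ in diagonal form. For a uniformly chosen $k$-element set $J\subset\{1,\dots,d\}$, let $v_J\in\Nc_k$ retain only the diagonal entries with index in $J$. Then $\mathbb E\,v_J=\frac kdv$ and $\mathbb E|v_J|^2=\frac kd|v|^2$, so
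\[
H_k(v)\le\frac dk\,\mathbb E|v_J|\le\sqrt{d/k}\,|v|.\qedhere
\]
\end{proof}

For trace-free symmetric matrices the symbol is still onto, but $\Nc_1=\{0\}$ and $\Nc_2$ spans, so $k_*=2$. Every non-zero scalar combination of these equations has rank $d$, and is therefore $1$-balanceable. Thus, even under constant rank, the threshold of a system is not determined by the thresholds of its scalar combinations.

\begin{thebibliography}{99}

\bibitem{Alb} G.~Alberti, \emph{A Lusin type theorem for gradients}, J. Funct. Anal. \textbf{100} (1991), 110--118.

\bibitem{AM} G.~Alberti and A.~Marchese, \emph{On the structure of flat chains with finite mass}, arXiv:2311.06099.

\bibitem{AR1} A.~Arroyo-Rabasa, \emph{A Lebesgue--Lusin property for linear operators of first and second order}, arXiv:2209.14062.

\bibitem{AR2} A.~Arroyo-Rabasa, \emph{Optimal fillings and the $\Gamma$-limit of light structures}, arXiv:2612.48733.

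\bibitem{ADHR} A.~Arroyo-Rabasa, G.~De Philippis, J.~Hirsch and F.~Rindler, \emph{Dimensional estimates and rectifiability for measures satisfying linear PDE constraints}, Geom. Funct. Anal. \textbf{29} (2019), 639--658.

\bibitem{BMV} O.~Bogopolski, A.~Martino and E.~Ventura, \emph{Orbit decidability and the conjugacy problem for some extensions of groups}, Trans. Amer. Math. Soc. \textbf{362} (2010), 2003--2036.

\bibitem{DG} L.~De Masi and C.~Gasparetto, \emph{Non-rigidity of the absolutely continuous part of $\mathcal A$-free measures}, arXiv:2312.06026.

\bibitem{Fed} H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{FM} I.~Fonseca and S.~M\"uller, \emph{$\mathcal A$-quasiconvexity, lower semicontinuity, and Young measures}, SIAM J. Math. Anal. \textbf{30} (1999), 1355--1390.

\bibitem{Mih} K.~A.~Mihailova, \emph{The occurrence problem for direct products of groups}, Dokl. Akad. Nauk SSSR \textbf{119} (1958), 1103--1105.

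\bibitem{Rot} J.~J.~Rotman, \emph{An Introduction to the Theory of Groups}, 4th ed., Springer, 1995.

\end{thebibliography}

\end{document}
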